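\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\P{{\mathcal P}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\lv{\vartheta}

\title{Star Unfolding Convex Polyhedra\\ via Quasigeodesic Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut a convex polyhedron along a simple quasigeodesic arc, and along a shortest
path from every vertex to that arc. We prove that the surface then unfolds
without overlap. This settles a conjecture of Demaine and Lubiw, and contains
the theorem of Itoh, O'Rourke and V\^{\i}lcu on quasigeodesic loops.
One exceptional point on an arc, or two on a closed curve, can force overlap.
\end{abstract}

\section{Introduction}

A point $x$ on the surface $\P$ of a convex polyhedron determines two classical
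unfoldings. The \emph{source unfolding} opens $\P$ along the cut locus of
$x$~\cite{SS}. The \emph{star unfolding}, due to Alexandrov~\cite{Al}, opens it
along shortest paths joining $x$ to the vertices. Aronov and O'Rourke~\cite{AO}
proved that the star unfolding does not overlap.

Itoh, O'Rourke and V\^{\i}lcu~\cite{IOV10} replaced $x$ by a quasigeodesic loop
$Q$. They showed that the two halves of $\P$, cut along shortest paths from the
vertices to $Q$, can be joined without overlap along a suitable segment of $Q$.
As a next step they proposed closed curves with two exceptional points, reflex
to opposite sides.

Demaine and Lubiw~\cite{DL} conjectured that the star unfolding from any simple
geodesic arc does not overlap. The strongest results we know of are those of
Kiazyk and Lubiw~\cite{KL}. They proved a special case, which includes geodesic
loops, and showed that in general the unfolding can be separated into at most
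two non-overlapping pieces.

Here we prove the full conjecture, for quasigeodesic arcs as well as geodesic
ones (Theorem~\ref{thm:main}). We also show that the extension proposed
in~\cite{IOV10} is false (Theorem~\ref{thm:sharp}).
Two ingredients come from earlier work. Enlarging the unfolding by circular
sectors at the vertices is an idea of~\cite{AO}, and the equality of the source
angles on the two sides of the cut locus is exploited in~\cite{KL}.
No earlier non-overlap theorem is used.

\paragraph{Quasigeodesic Arcs \& Loops.}
All curves on $\P$ are simple and polygonal. A point of a curve, other than an
endpoint, is \emph{exceptional} if the surface angle on one of its sides exceeds
$\pi$. A \emph{quasigeodesic arc} is an arc with no exceptional point. It may
pass through vertices and end at them, and we allow it to be a single point.
A \emph{quasigeodesic loop} is a closed curve with at most one exceptional point.

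\paragraph{Some Notation.}
Throughout, $\lambda$ is a quasigeodesic arc of length $L$ with endpoints $a,b$.
Cutting along $\lambda$ turns $\P$ into a disk $P$, whose boundary consists of
$a$, $b$ and two \emph{banks}, each of length $L$. The angle of $P$ is at most
$\pi$ at points of the banks, and at most $2\pi$ at $a$ and $b$.
We identify the plane with $\mathbb C$.

\section{Examples and Algorithm}\label{sec:alg}

Let $\lambda$ be an edge of a cube. Four vertices reach $\lambda$ along edges,
and two along face diagonals. The unfolding is a row of four squares, with half
a square attached to each free side of the two middle ones. If instead $\lambda$
consists of three edges of one face, we obtain the Latin cross, as
in~\cite{IOV10}.

\paragraph{Algorithm.}
The general construction has three steps.
\begin{enumerate}
\item For each vertex not on $\lambda$, choose any shortest path to $\lambda$.
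Its endpoint on $\lambda$ is the \emph{projection} of the vertex.
\item Cut along $\lambda$ and the chosen paths. They form a tree containing all
vertices, so the result is a flat disk $S$.
\item Develop $S$ in the plane.
\end{enumerate}
The unfolding \emph{does not overlap} if the development is injective on the
interior of $S$. It is a \emph{simple polygon} if the development is injective
on all of $S$.

Call $\lambda$ \emph{reduced} if each endpoint is a vertex or a projection.
Any $\lambda$ can be trimmed to a reduced arc for which the chosen paths are
still shortest. Restoring the trimmed ends only adds slits to the unfolding.
So we assume in Sections~\ref{sec:disks}--\ref{sec:banks} that $\lambda$ is
reduced, and prove that the unfolding is a simple polygon.

The plan is as follows. If the unfolding bent around and met itself, one bank
would run along the inside of the bend and the other along the outside. We show
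that the outer bank would have to be longer than the inner one.

\section{Disks along the Cut Locus}\label{sec:disks}

\subsection{The Cut Locus}

The \emph{cut locus} $C$ is the closure of the set of points of $P$ with two or
more shortest paths to $\partial P$. A \emph{spoke} is a shortest path from a
point $z\in C$, its \emph{center}, to a point of $\partial P$, its \emph{foot}.
Its length is $r=r(z)$. We use the following standard facts;
see~\cite{ST}, and~\cite{IOV12,DL,KL} for the polyhedral setting.
\begin{itemize}
\item[(C1)] $C$ is a finite tree of segments and parabolic arcs. It contains the
vertices interior to $P$. It meets $\partial P$ exactly at the corners of angle
less than $\pi$, and these are leaves.
\item[(C2)] The spokes cover $P$, meet one another only at endpoints, and meet
$C$ only at their centers. Their cyclic order along $\partial P$ is the order in
which a walk around $C$ meets them. They are perpendicular to the banks, except
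that those with foot $a$, and those with foot $b$, fill a \emph{fan} of angle at
most $\pi$.
\item[(C3)] A point of $C$ interior to $P$ has finitely many spokes. One edge of
$C$ leaves between each two consecutive spokes, bisecting their angle.
\end{itemize}
When $L=0$, the cut locus avoids $\lambda$, and all spokes form one fan of angle
at most $2\pi$.

The chosen paths are spokes, so $C$ remains intact in $S$. We use the same
letters for points of $S$ and their planar images. Let $D=D(z)$ be the closed
planar disk with center $z$ and radius $r(z)$. The spokes at $z$ develop to
distinct radii of $D$. A spoke that is cut counts as two spokes, separated by a
\emph{gap} whose angle is the curvature at $z$.

\subsection{Moving a Disk}

A directed path in $C$ splits into finitely many \emph{glides}. Inside a glide,
$z$ has exactly two spokes, and each foot either stays on a bank or stays at an
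endpoint of $\lambda$. Write the left and right feet as
\[
p=z+ire^{i\varphi},\qquad q=z-ire^{i\psi},\qquad |\varphi-\psi|<\pi ,
\]
and call $\varphi,\psi$ their \emph{headings}. The \emph{front sector} of $D$ is
the union of the radii with directions in $[\psi-\pi/2,\ \varphi+\pi/2]$.
By (C3), $z$ moves in direction $(\varphi+\psi)/2$. Put
$dw=\cos\frac{\varphi-\psi}{2}\,|dz|>0$. Each foot makes one of two moves.
\begin{itemize}
\item On a bank it \emph{slides}: its heading is constant, and it advances by
$dw$ in that direction.
\item At an endpoint it \emph{pivots}: it stays fixed while its heading turns by
$dw/r$. A pivot increases $\varphi$ and decreases $\psi$.
\end{itemize}
In particular:
\begin{equation}\label{eq:rate}
\text{while the right foot pivots, the left foot pivots no faster.}
\end{equation}
For a fixed point $y\ne z$, the first variation formula shows that $|y-z|-r$ has
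negative derivative exactly when the direction from $z$ to $y$ points into the
interior of the front sector.

Between two glides $z$ stops, and the front sector is replaced by a subsector.
We make this change continuous with a third move.
\begin{itemize}
\item A foot \emph{swings} along $\partial D$, with its heading tangent to the
circle. The left foot swings clockwise, the right foot counterclockwise.
\end{itemize}
A foot swings exactly when the path passes a gap or a branch of $C$ on its side.
We parametrize glides and stops by a time $t$. By (C2), the two feet travel
around $\partial P$ in opposite senses, over intervals of spokes that do not
overlap.

\begin{lemma}\label{lem:conn}
Suppose that $C_y=\{z\in C: y\in D(z)\}$ is connected for every $y\in\mathbb C$.
Then the unfolding is a simple polygon, and no foot lies in the interior of any
$D(z)$.
\end{lemma}
\begin{proof}
Let $y$ lie on a spoke with center $z_0$, and let $y\in D(z_1)$, where $z_1$ is
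another point of $C$. Move from $z_0$ to $z_1$. By hypothesis $y$ stays in $D$.
Initially it is outside the front sector or on one of its two bounding radii.
Swings shrink the sector. In a glide every point of the bounding radii, except a
pivoting foot, moves strictly toward the inside of the sector. So $y$ is outside
the closed front sector at the end, unless it is a foot that has pivoted all the
way. Also $|y-z|-r$ never decreases, which proves the second claim.

All spokes at $z_1$ lie in the final front sector. Thus $y$ lies on one of them
only in the pivoting case, and then it represents the same point of $S$ on both
spokes. Finally, two spokes with a common center meet only there.
\end{proof}

\subsection{Bearings and Levels}

It remains to prove that $C_y$ is connected. Take $y=0$, and consider disks that
do not contain $0$ in their interior. Choose $\arg z$ continuously, and choose
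$\arg m$ within $\pi/2$ of $\arg z$ for $m\in D$. A foot $m$ with heading $\eta$
has \emph{bearing} and \emph{level}
\[
\beta=\eta-\arg m,\qquad \lv=2\arg m-\eta .
\]
These are real numbers, not residues modulo $2\pi$. Up to an additive constant,
the level is the heading after inversion in a circle about $0$.
On a circle $m=z+re^{i\nu}$ we have
\[
2\,\frac{d\arg m}{d\nu}=1-\frac{|z|^2-r^2}{|m|^2}.
\]
Hence the moves act as follows.
\begin{center}
\begin{tabular}{l|l|l}
move & bearing & level\\ \hline
slide by $dw$ & $-\sin\beta\,dw/|m|$ & $+2\sin\beta\,dw/|m|$\\
left pivot by $d\theta$ & $+d\theta$ & $-d\theta$\\
right pivot by $d\theta$ & $-d\theta$ & $+d\theta$\\
left swing & strictly decreasing & nondecreasing\\
right swing & strictly increasing & nonincreasing
\end{tabular}
\end{center}
A swing changes the level strictly if $0\notin D$, and not at all if
$0\in\partial D$. We will often use that \emph{during a slide the bearing neither
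reaches nor leaves a multiple of $\pi$.}

Suppose $0\notin D$. If $q$ were swung forward to $p$, it would acquire bearing
$\beta_p+\pi$ and level $\lv_p-\pi$. A full turn would lower its level by $2\pi$.
Therefore
\begin{equation}\label{eq:two}
\beta_q\le\beta_p+\pi,\qquad |\lv_p-\lv_q|\le\pi .
\end{equation}

\section{Bridges}\label{sec:bridges}

Suppose from now on that $C_0$ is disconnected. Then some component $U$ of
$C\setminus C_0$ has at least two boundary points. A \emph{bridge} is a directed
path through $U$ from one boundary point to another.

\subsection{Choosing a Bridge}

The first disk of a bridge has $0$ on its boundary, and not inside the arc of
its front sector, because $|z|-r$ is about to become positive. No foot pivots at
$0$, for $0$ would then remain in the disk.

If the first disk has positive radius, we let both feet start at $0$, with
$\varphi-\psi=\pi$, and swing to their positions for the first glide. If its
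radius is zero, both feet slide away from $0$. Arguments at $0$ are understood
as limits. We may then normalize so that, at the start,
\begin{equation}\label{eq:start}
\beta_p=\beta_q=0,\qquad\text{and}\qquad \lv_p-\lv_q=\pi\ \text{ if } r>0 .
\end{equation}
Reversing a path replaces $(p,q,\varphi,\psi)$ by $(q,p,\psi-\pi,\varphi-\pi)$.
So we can end the bridge in the same way, with both feet at $0$. There
$\lv_p-\lv_q=-\pi$ if $r>0$, and both bearings equal the same odd multiple
$\iota$ of $\pi$. Call $\iota$ the \emph{index} of the bridge. Reversal changes
its sign.

\begin{lemma}\label{lem:choose}
There is a bridge of positive index such that every branch of $C$ leaving its
interior to the left lies in $U$.
\end{lemma}
\begin{proof}
Let $z_0$ be the start of a bridge of positive index. List the other boundary
points of $U$ from left to right, as seen from $z_0$, as $z_1,z_2,\dots$.
Let $\iota_j$ be the index from $z_0$ to $z_j$, and take the least $j$ with
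$\iota_j>0$. The bridge from $z_{j-1}$ to $z_j$ has all its left branches in $U$.
If $j=1$ we are done. Otherwise its left foot first retraces the right foot of
the bridge from $z_0$ to $z_{j-1}$, starting with bearing $\iota_{j-1}-\pi$. It
then swings to the left foot of the bridge from $z_0$ to $z_j$, and follows it.
Its index is therefore $\iota_j-\iota_{j-1}+\pi>0$.
\end{proof}

Fix such a bridge. The case of a point source can be dismissed at once.

\begin{lemma}\label{lem:point}
$L>0$.
\end{lemma}
\begin{proof}
If $L=0$ there are no slides. The difference $\lv_p-\lv_q$ falls from $\pi$ to
$-\pi$, and pivots lower it by at most $2\pi$ in all. A swing at an interior
point of the bridge would raise it, so there is none. Thus $p$ and $q$ are the
same in all glides, and $z$ moves monotonically along their bisector. But the
first and last circles both pass through the three distinct points $p,q,0$, so
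they have the same center, a contradiction.
\end{proof}

\subsection{The Shape of the Bridge}

The left foot skips the spokes of the left branches. Restore them, by following
their feet in order and crossing each gap with a clockwise swing about its
vertex. At a corner of $\partial P$ of angle less than $\pi$ we use a swing of
radius zero. This gives the \emph{outline} $\Gamma$, a curve from $0$ to $0$ made
of slides, left pivots and left swings. By Lemma~\ref{lem:choose}, the table
applies to it.

The heading on $\Gamma$ of a spoke's foot is the one read off from the front
sector with which a path from the start of the bridge reaches its center.
Moreover $\arg z$ is single-valued on the tree $U$. So bearings and levels on
$\Gamma$ agree with those of the left foot along any such path.

\begin{lemma}\label{lem:turn}
Consider $\Gamma$ or the curve traced by the left foot. Take all of it, or an
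initial part ending with a slide. If the final bearing is at least $\pi$, then
the pivots in this part total more than $\pi$.
\end{lemma}
\begin{proof}
Only pivots can increase $\min(\pi,\max(0,\beta))$. So they total at least $\pi$,
and if equality holds, every pivot takes place with $0\le\beta\le\pi$ and nothing
is lost. Then there is no swing before the first pivot, which would leave
$\beta<0$. There is no swing or slide between pivots, where $0<\beta<\pi$. And
there is no swing after the last pivot. As no foot pivots at $0$, the part
consists of a slide, a pivot through $\pi$, and a slide. The endpoint of
$\lambda$ at which it pivots thus has angle $2\pi$ and meets no chosen path.
This is impossible, as $\lambda$ is reduced.
\end{proof}

Hence the left foot pivots through more than $\pi$, and so it pivots at both
endpoints. Name them so that $a$ comes first. Call the bank that follows $a$ in
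the left foot's sense of travel the \emph{inner} bank, and the other one the
\emph{outer} bank. Let $K$ be the part of $\Gamma$ from the beginning of its
first slide on the inner bank to the end of its last. The slides of $K$ have
total length $L$.

Running the bridge backward and reflecting the plane gives a bridge of the same
kind, for the mirror image of $\P$. This operation preserves left and right,
replaces $\beta$ by $\iota-\beta$, and reverses the order of levels. We refer to
it as \emph{symmetry}.

\begin{lemma}\label{lem:shape}
\leavevmode
\begin{enumerate}
\item[(a)] Apart from swings, the left foot slides on the outer bank toward $a$,
pivots at $a$, slides on the inner bank, pivots at $b$, and slides on the outer
bank, in this order. The slides may be absent. The right foot pivots at $a$,
slides on the outer bank, and pivots at $b$, in this order. Any of these three
may be absent.
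\item[(b)] While the left foot slides on the outer bank, the right foot slides
too, and $0\le\beta_q\le\pi$.
\item[(c)] $\iota=\pi$, and $0<\beta<\pi$ on $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If the left foot pivoted at $a$ again after $b$, the right foot would be
confined to the fan at $a$. By~(\ref{eq:rate}), the left pivots would then total
at most $\pi$. The rest follows from the cyclic order in (C2).

(c) By Lemma~\ref{lem:turn}, $\beta<\pi$ at the end of each slide of $K$. Hence
$\beta<\pi$ on that slide and on the swing after it. By symmetry
$\beta>\iota-\pi$ on $K$. So $\iota=\pi$.

(b) By symmetry we need only consider the left slides before $a$. During these
the right foot cannot pivot at $a$, since that whole fan belongs to the left
foot. If it pivoted at $b$, it would do so during all left pivots, and
(\ref{eq:rate}) would again bound their total by $\pi$. So neither foot has
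pivoted yet. Thus $\beta_p\le0\le\beta_q$, and (\ref{eq:two}) gives
$\beta_q\le\pi$.
\end{proof}

\section{Comparing the Two Banks}\label{sec:banks}

\subsection{Measuring Length by Level}

By Lemma~\ref{lem:shape}(c), the level increases strictly along $K$, say from
$\Theta_0$ to $\Theta_1$. Let $T(\lv)$ be the length that $K$ slides at levels at
most $\lv$. This function is continuous, piecewise smooth and nondecreasing. It
equals $0$ for $\lv\le\Theta_0$ and $L$ for $\lv\ge\Theta_1$.

Call a glide \emph{active} if the right foot slides with $0\le\beta_q\le\pi$.
In any right slide $\beta_q\ge-\pi$, because the earlier right pivots total at
most $\pi$. By symmetry $\beta_q\le2\pi$. So the other right slides do not raise
$\lv_q$.

Until the left foot reaches the inner bank, we attach two numbers to it. While it
slides on the outer bank, $\kappa$ is its distance from $a$ along that bank, and
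$\alpha=\pi$. While it pivots at $a$, we put $\kappa=0$ and let $\alpha$ be the
angle of the fan still ahead of it. Both numbers are nonincreasing. We keep them
constant before the first glide, and interpolate them monotonically during
stops. The table gives
\begin{equation}\label{eq:alpha}
\beta_p+\alpha\le\pi,\qquad
\text{and $\lv_p-\alpha$ is nondecreasing except during slides.}
\end{equation}
Indeed $\beta_p\le0$ on the initial slides, and afterward
$\max(\beta_p,0)+\alpha$ does not increase.

Suppose that the left foot pivots in the first glide. Then the right foot pivots
at $a$ through at most $\pi-\alpha(0)$. By (\ref{eq:start}) and the table,
\begin{equation}\label{eq:early}
\lv_q(t)\le\lv_p(0)-\alpha(0)\le\Theta_0
\end{equation}
as long as there has been no active glide and no right pivot at $b$.

\begin{lemma}
There is an active glide.
\end{lemma}
\begin{proof}
If not, the left foot pivots in the first and last glides, by
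Lemma~\ref{lem:shape}(b). Take a time after all right pivots at $a$ and before
all those at $b$. Then $\lv_q\le\Theta_0$ by~(\ref{eq:early}), and
$\lv_q\ge\Theta_1$ by symmetry. But $\Theta_0<\Theta_1$.
\end{proof}

Let $J=[t_-,t_+]$ run from the beginning of the first active glide to the end of
the last. The right foot does not pivot during $J$, so $\beta_q$ cannot cross a
multiple of $\pi$ downward. Hence $0\le\beta_q\le\pi$ throughout $J$, and all
glides in $J$ are active. Let $s$ be the distance of the right foot from $a$
along the outer bank, interpolated monotonically during stops. On $J$ define
\[
\Phi=s-T(\lv_q).
\]
Since both banks have length $L$, symmetry replaces $s$ by $L-s$ and $T$ by
$L-T$. So it changes the sign of $\Phi$.

Let $t_1$ be the end of the last left pivot at $a$, and $t_2$ the beginning of
the first left pivot at $b$. Let $t'\le t''$ be the points of $J$ nearest to
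$t_1$ and $t_2$. We will prove that $0\le\Phi(t')\le\Phi(t'')\le0$, with at least
one inequality strict.

\subsection{Along the Inner Bank}

For a given level $\lv$, put
\[
h(m)=\frac{2\sin(\arg m-\lv)}{|m|}=-2\Im\frac{e^{i\lv}}{m}.
\]
A sliding foot $m$ of level $\lv$ gains level at the rate $h(m)$ per unit length.
The derivative of $h$ at any point $m$, in direction $\eta$, is
\begin{equation}\label{eq:dh}
2\sin(\lv+\eta-2\arg m)/|m|^2 .
\end{equation}

\begin{lemma}\label{lem:height}
Let $t\in J$ and $0\notin D$, and take $\lv=\lv_q$. Then $h(m)>h(q)\ge0$ for all
$m\in D\setminus\{q\}$. In particular $0<\arg p-\lv<\pi$.
\end{lemma}
\begin{proof}
We have $\arg q-\lv=\beta_q\in[0,\pi]$, so $h(q)\ge0$. The region $h\ge h(q)$ is
a disk or half-plane with $0$ and $q$ on its boundary. By~(\ref{eq:dh}), the
gradient of $h$ at $q$ points toward $z$. So this region and $D$ are internally
tangent at $q$, and $D$ is the smaller because it misses $0$. The last claim
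follows from $h(p)>0$ and $|\arg p-\arg q|<\pi$.
\end{proof}

\begin{lemma}\label{lem:middle}
On $[t',t'']$ the function $\Phi$ is nondecreasing, and it increases strictly
during glides.
\end{lemma}
\begin{proof}
We may assume $t'<t''$, so that $[t',t'']\subset[t_1,t_2]$. During stops, $s$
does not decrease and $\lv_q$ does not increase. During a glide $p$ lies on $K$.
Take $\lv=\lv_q$. The derivative of $T$ at $\lv$ vanishes unless a slide of $K$
has level $\lv$ at some point $m$, and then it is $1/h(m)$. The level is monotone
along $K$, and $|\lv_p-\lv|\le\pi$ by~(\ref{eq:two}). So (\ref{eq:dh}) shows that
$h$ does not decrease as we follow $K$ from $p$ to $m$, whichever of them comes
first. Thus $h(m)\ge h(p)>h(q)$, and $dT(\lv_q)/ds=h(q)/h(m)<1$.
\end{proof}

\subsection{Before the Inner Bank}

Before time $t_1$ the left foot is not on $K$, and we need a substitute for $T$.
Imagine the inner bank laid out straight through $p$, in direction
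$\varphi+\alpha$, with length parameter $\kappa$ at $p$. We use the first
parameter value, from $p$ on, at which this line has level at least $\lv$.
Explicitly, put
\[
\delta=\arg p-\lv,\qquad \chi=\varphi+\alpha-\lv .
\]
Then $\chi\le\delta+\pi$ by~(\ref{eq:alpha}), and $\chi\le2\delta$ is equivalent
to $\lv\le\lv_p-\alpha$. For $\delta>0$ define
\[
\tau=\kappa\quad\text{if }\chi\le2\delta,\qquad\qquad
\tau=\kappa+|p|\,\frac{\sin(\chi/2-\delta)}{\sin(\chi/2)}\quad\text{if }\chi>2\delta .
\]
In the second case $\delta<\pi$ and $0<\chi<2\pi$. In both cases
$\kappa\le\tau\le\kappa+|p|$.

\begin{lemma}\label{lem:tau}
Suppose $0<2\delta<\chi\le\delta+\pi$, and rotate the plane so that $\lv=0$.
\begin{enumerate}
\item[(a)] $\tau$ is unchanged by a pivot that keeps $\varphi+\alpha$ fixed, by a
slide with $\alpha=\pi$ and $d\kappa=-dw$, and by a slide with $\alpha=0$ and
$d\kappa=dw$.
\item[(b)] Lowering $\kappa$ or $\alpha$ alone lowers $\tau$.
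\item[(c)] A left swing does not raise $\tau$, provided that
\[
G:=\Im z+r\cos\alpha=\Im p+r(\cos\alpha-\cos\varphi)\ \ge\ 0 .
\]
\item[(d)] $0\le\partial\tau/\partial\lv\le1/h(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tau=\kappa+\Re p-\Im p\,\cot(\chi/2)$ and $\Im p>0$. This gives (b).
Moving $p$ by $e^{i\chi}dw$ changes $\tau-\kappa$ by $-dw$, which gives (a).
A swing through $d\gamma$ has $dp=re^{i\varphi}d\gamma$ and $d\chi=-d\gamma$, so
\[
\frac{d\tau}{d\gamma}
=\frac{r\sin(\chi/2-\varphi)}{\sin(\chi/2)}-\frac{\Im p}{2\sin^2(\chi/2)}
=-\frac{G}{2\sin^2(\chi/2)} .
\]
Finally $\partial\tau/\partial\lv=|p|\sin(\chi-\delta)/(2\sin^2(\chi/2))$, and
$0\le\sin(\chi-\delta)\sin\delta\le\sin^2(\chi/2)$.
\end{proof}

The next two lemmas place $\tau$ between $T$ and $s$. Both assume $t_-<t_1$, so
that $t'=\min(t_1,t_+)>t_-$.

\begin{lemma}\label{lem:first}
If $t_-<t_1$, then $\tau<s$ at time $t'$, for the level $\lv=\lv_q(t')$.
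\end{lemma}
\begin{proof}
Follow $\tau$ over $[t_-,t']$, always using the current level $\lv=\lv_q$. It is
defined for $t>t_-$, by Lemma~\ref{lem:height}.

First we check that $\tau-\kappa\to0$ as $t\downarrow t_-$. This is clear if
$p(t_-)=0$. Otherwise $0<\delta<\pi$ at $t_-$ also, because a disk $D$ with
$0\in\partial D$ is tangent at $0$ to the direction $\lv_q$. So it suffices that
$\lv_q\le\lv_p-\alpha$ at $t_-$. If the left foot pivots in the first glide, this
follows from (\ref{eq:alpha}) and~(\ref{eq:early}). If it slides, the first glide
is active, and equality holds by~(\ref{eq:start}). The cyclic order of the feet
gives $\kappa\le s$, so initially $s-\tau\ge0$.

By Lemma~\ref{lem:height}, in the rotated plane $D$ lies in the upper half-plane,
so $G\ge\Im z-r\ge0$. By Lemma~\ref{lem:tau}, only a rise of $\lv_q$ can raise
$\tau$. Hence $s-\tau$ does not decrease during stops. During glides
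$d\tau/ds\le h(q)/h(p)<1$, and $[t_-,t']$ contains a glide.
\end{proof}

\begin{lemma}\label{lem:second}
If $t_-<t_1$, then $T(\lv)\le\tau$ at time $t'$, for the level $\lv=\lv_q(t')$.
\end{lemma}
\begin{proof}
Now keep $\lv$ fixed, and rotate the plane so that $\lv=0$. At time $t'$ we have
\begin{equation}\label{eq:inv}
\delta>0,\qquad G\ge0,\qquad \psi-\alpha\ge-\pi ,
\end{equation}
by Lemma~\ref{lem:height} and because $\psi=2\beta_q\ge0$.

From this position, move along $C$ to the center of the spoke at which $K$
begins, leaving the bridge if necessary. Then swing the left foot to that spoke.
The disks met on the way miss $0$, by Lemma~\ref{lem:choose}. The initial slides
of the left foot are over, since those glides are all active. So the left foot
pivots at $a$ in every glide, and (\ref{eq:alpha}) continues to hold. It arrives
at the beginning of $K$ with $\alpha=\kappa=0$.

If $\chi\le2\delta$ at some moment of this motion, then $\Theta_0\ge0$
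by~(\ref{eq:alpha}). In that case $T(0)=0$ and we are done. So assume that
$\chi>2\delta$ throughout. We claim that (\ref{eq:inv}) persists.

The third inequality persists because $\psi-\alpha$ is nondecreasing: in a glide
$d\psi\ge-dw/r=d\alpha$, and in a stop $d\psi\ge0\ge d\alpha$.

Next, $G\ge0$ as long as $\delta>0$. In a stop $z$ and $r$ are fixed and $\alpha$
does not increase, so $G$ does not decrease. In a glide $p$ and $\chi$ are fixed,
and $G=\Im z-\Im\bigl((z-p)e^{-i\chi}\bigr)$. As $z$ moves in direction
$(\varphi+\psi)/2$,
\[
dG=2\sin\frac{\chi}{2}\,\cos\frac{\psi-\alpha}{2}\,|dz| .
\]
This is nonnegative unless $\psi-\alpha>\pi$. But in that event
\[
\alpha<\psi-\pi<\varphi=\chi-\alpha<2\pi-\alpha ,
\]
so $\cos\varphi<\cos\alpha$ and $G>\Im p>0$. Thus $G$ cannot become negative.

Finally, suppose that $\delta$ reaches $0$ for the first time. This happens in a
swing, at a moment when $\sin\beta_p\le0$. There $\beta_p=\varphi$. We have
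$\varphi>-\alpha$ because $\chi>0$. We also have $\varphi<\pi$, because
$\beta_p\le\pi$ always and the swing lowers it. Hence $-\alpha<\varphi\le0$, and
$G=r(\cos\alpha-\cos\varphi)<0$. This contradiction proves the claim.

By Lemma~\ref{lem:tau}, $\tau$ has not increased when we reach $K$. Continue
along $K$ with $\alpha=0$, letting $\kappa$ be the length slid on $K$. Stop when
level $0$ is reached or $K$ ends. Since $0<\beta<\pi$ on $K$, the angle $\delta$
does not decrease, and $\chi<\delta+\pi$. On swings $G\ge\Im p>0$. So again
$\tau$ does not increase. When we stop, $\tau\ge\kappa=T(0)$.
\end{proof}

\subsection{The Contradiction}

\begin{lemma}\label{lem:final}
$C_y$ is connected for every $y$.
\end{lemma}
\begin{proof}
Otherwise we have the bridge studied above. If $t_-<t_1$, then $\Phi(t')>0$ by
Lemmas~\ref{lem:first} and~\ref{lem:second}. If $t_-\ge t_1$, then $t'=t_-$, and
the left foot pivots in the first glide by Lemma~\ref{lem:shape}(b). Then
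(\ref{eq:early}) gives $T(\lv_q(t'))=0$. In either case $\Phi(t')\ge0$, with
equality only if $t'=t_-$. By symmetry $\Phi(t'')\le0$, with equality only if
$t''=t_+$. Lemma~\ref{lem:middle} forces equality in both. But then $[t',t'']=J$
contains a glide, and the same lemma gives $\Phi(t')<\Phi(t'')$.
\end{proof}

\section{Two Exceptional Points}\label{sec:example}

For a closed curve $Q$, the star unfolding of~\cite{IOV10} cuts a shortest path
from each vertex to $Q$. It also cuts $Q$, except for one segment whose interior
contains no vertex and no projection. We construct a curve for which no segment
works.

\subsection{The Surface}

Let $F$ be the polygon with successive corners
\begin{gather*}
m'=-10-i,\quad c=2-i,\quad o=0,\quad e=-2+i,\\
v=1+i,\quad m''=1+10i,\quad u=-10+10i .
\end{gather*}
It is a square with a notch at $e$ and a barb at $c$. Its angle at $o$ is
straight, and we bend it slightly. For small $\varepsilon>0$, keep $m',c,o$ and
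put
\[
e=(-2+i)\exp(i\varepsilon),\quad v=e+d\exp(i\varepsilon),\quad
m''=v+(12-d)i,\quad u=-10+i\Im m'',
\]
where $d=(3+\Im e-\Re e)/(1+\cos\varepsilon-\sin\varepsilon)$. As
$\varepsilon\to0$ we have $d\to3$, and we recover the first polygon. The choice
of $d$ makes $|um'|=|um''|$. The angles at $m',m'',u$ are right angles. Those at
$o$ and $v$ are $\pi-\varepsilon$ and $\pi/2+\varepsilon$, and those at $c$ and
$e$ sum to $2\pi$.

Measure signed length from $o$ along the chain $m'coevm''$. Its ends are at
$\pm(12+\sqrt5)$, and $c,e$ are at $\mp\sqrt5$. Take two copies $F_1,F_2$ of $F$.
In each, glue $um'$ to $um''$. Then glue position $\ell$ on the chain of $F_1$ to
position $-\ell$ on the chain of $F_2$. The result is a sphere with angle at most
$2\pi$ at every point. By Alexandrov's theorem~\cite{Al}, any such gluing is a
convex polyhedral surface $\P$, possibly a doubly covered polygon. Its five
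vertices are $o,v_1,v_2,u_1,u_2$.

The chains become a closed curve $Q$ through $o,v_1,v_2$. Its only exceptional
points are $e_1=c_2$ and $e_2=c_1$, and they are reflex to opposite sides. The
points of the chain nearest to $u$ are $m'$ and $m''$: for $\varepsilon=0$ they
are at distance $11$, while the part $coev$ is at distance $\sqrt{145}$. So $u_1$
and $u_2$ have unique shortest paths to $Q$, namely the two seams, and these end
at the same point $m$. The two halves unfold to $F_1$ and $F_2$.

In fact $\P$ is not a doubly covered polygon. The seams form the unique shortest
path from $u_1$ to $u_2$, which the exchange of the two sheets would fix
pointwise. The exchange would then reverse $Q$ at $m$ and swap the vertices
$v_1$ and $v_2$, which is impossible.

\subsection{Joining the Halves}

\begin{lemma}\label{lem:example}
For small $\varepsilon>0$, the interiors of $F_1$ and $F_2$ overlap, whichever
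segment of $Q$ joins them.
\end{lemma}
\begin{proof}
The points $m,v_2,o,v_1$ divide $Q$ into four arcs. The surface is flat along the
interior of each, so the placement of $F_2$ relative to $F_1=F$ depends only on
the arc containing the segment. Exchanging the two copies leaves two cases.

On the arc from $v_2$ to $o$, the copy $F_2$ is $F$ rotated about $o$ through
$\pi-\varepsilon$. The tip of its barb lands at
\[
e\exp(-2i\varepsilon)=e+2\varepsilon(1+2i)+O(\varepsilon^2).
\]
Up to an error of $\varepsilon$ in angle, the notch of $F$ at $e$ occupies only
the directions between $2-i$ and $1$. So this tip is interior to $F$.

On the arc from $v_1$ to $m$, take first $\varepsilon=0$. Then $F_2$ is the image
of $F$ under $\zeta\mapsto2-i\zeta$. This map sends $\frac34-\frac34i$ to
$\frac54-\frac34i$, and both points are interior to $F$. The overlap persists for
small $\varepsilon$.
\end{proof}

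\section{Conclusion}

Lemmas~\ref{lem:conn} and~\ref{lem:final}, with the trimming described in
Section~\ref{sec:alg}, prove the main result.

\begin{theorem}\label{thm:main}
Let $\lambda$ be a simple quasigeodesic arc on a convex polyhedral surface $\P$.
For every choice of shortest paths from the vertices to $\lambda$, the star
unfolding of $\P$ from $\lambda$ does not overlap. If $\lambda$ is reduced, the
unfolding is a simple polygon, and no image of a point of $\lambda$ lies in the
interior of a disk $D(z)$.
\end{theorem}

The last statement says that the feet of a point of the cut locus remain its
nearest source images in the plane. For a point source this is part of the
Voronoi property proved in~\cite{AO}. For closed curves we obtain the following.

\begin{corollary}
Let $Q$ be a simple closed polygonal curve on $\P$, with a shortest path chosen
from each vertex to $Q$. Let $\sigma$ be a maximal open subarc of $Q$ containing
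no vertex and no projection. If the closure of $\sigma$ contains all exceptional
points of $Q$, then cutting $Q\setminus\sigma$ and the chosen paths unfolds $\P$
to a simple polygon.
\end{corollary}
\begin{proof}
$Q\setminus\sigma$ is a reduced quasigeodesic arc, and the chosen paths are
shortest paths to it.
\end{proof}

Every quasigeodesic loop has such a subarc, so this includes the unfolding
theorem of~\cite{IOV10}. (Viewing a loop as an arc follows~\cite{KL}.)
Neither for arcs nor for loops can one more exceptional point be allowed in
general.

\begin{theorem}\label{thm:sharp}
There is a convex polyhedron with five vertices that carries
\begin{enumerate}
\item[(a)] a simple closed curve with exactly two exceptional points, reflex to
opposite sides, whose star unfolding overlaps for every choice of uncut segment;
and
\item[(b)] a simple arc with exactly one exceptional point whose star unfolding
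overlaps.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Lemma~\ref{lem:example}. For (b), delete from that curve a short open
arc around one exceptional point. The shortest paths are unchanged, and the
unfolding is one of those in the lemma.
\end{proof}

\subsection{Future Work}

The example in Section~\ref{sec:example} relies on two vertices projecting to the
same point of $Q$ from opposite sides. We do not know whether some segment always
works for a curve in general position with two exceptional points, reflex to
opposite sides.

One may also ask whether the nonconvex half determined by any closed convex curve
has a non-overlapping star unfolding. Lemma~\ref{lem:conn} applies to that
question as well. Our comparison of lengths does not, because it needs the reflex
turning to be concentrated at two points that bisect the boundary.

\end{document}
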